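\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\st}{\mathrm{st}}
\newcommand{\lad}{\mathrm{lad}}
\newcommand{\HQC}{\mathrm{HQC}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\dO}{d_{\Omega X}}
\newcommand{\dG}{d_{\Gamma X}}
\newcommand{\Z}{\mathbb{Z}}

\title{Uniformly rational translation lengths in crossing, contact and extension graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the translation lengths of a graph product on its extension graph are rational numbers with denominators at most $n^2$, where $n$ is the number of vertices of the finite connected defining graph. Even for right-angled Artin groups, uniform bounds were known only in the absence of induced $4$-cycles. Our bound is optimal up to a multiplicative constant: the denominator $(n-1)(n-3)/4$ occurs for infinitely many $n$. These results come from a quantitative axis theorem for the crossing and contact graphs of quasi-median graphs, which also yields uniform denominators for CAT(0) cube complexes with factor systems. Finally, we show that translation lengths in the contact graph of a quasi-median graph are rational without any finiteness assumption.
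\end{abstract}

\tableofcontents

\section{Introduction}

An isometry $g$ of a connected graph has a \emph{translation length}
$$\tau(g):= \lim_{m \to + \infty} \frac{d(o,g^m o)}{m},$$
which is independent of the vertex $o$. This number can be irrational, even in a Cayley graph \cite{Conner}. The usual way to prove that it is rational is to find an \emph{axis} for some power $g^k$, that is, a bi-infinite geodesic that $g^k$ translates. Then $k \tau(g)$ is an integer. If moreover $k$ is bounded independently of $g$, all translation lengths have a common denominator. This is the case for hyperbolic groups acting on their Cayley graphs \cite{Gromov, Delzant} and for mapping class groups acting on curve graphs \cite{Bowditch, Webb}.

\medskip \noindent
For a right-angled Artin group, the role of the curve graph is played by the \emph{extension graph} of Kim and Koberda \cite{KK13, KK14}. Baik, Seo and Shin \cite{BSS} proved that translation lengths in this graph are rational. They also bounded the denominators by the maximal degree of the defining graph, provided that its girth is at least $6$. Lee and Lee \cite{LLacyl, LLupper} estimated the smallest positive translation length.

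\medskip \noindent
Genevois \cite{Gen} placed the problem in a wider setting. To a quasi-median graph $X$ one associates two graphs whose vertices are the hyperplanes of $X$. In the \emph{crossing graph} $\Delta X$, edges join transverse hyperplanes; in the \emph{contact graph} $\Gamma X$, they join hyperplanes whose carriers meet. Extension graphs are examples of crossing graphs. Let $\Omega X$ be one of these two graphs, and suppose that each vertex of $X$ lies in at most $N$ cliques and, if $\Omega X = \Delta X$, that $X$ has no cut-vertex. The Axis Theorem \cite[Theorems~1.1 and~4.1]{Gen} states that an isometry $g$ of $X$ with unbounded orbits in $\Omega X$ has a power $g^k$ with an axis in $\Omega X$. The bound given there on $k$ is $N^{\mathrm{QC}(g)}$, where $\mathrm{QC}(g)$ measures the quasiconvexity of an axis of $g$ in $X$. It is uniform when $X$ is hyperbolic. In particular, it applies uniformly to graph products whose defining graph $\Gamma$ has no induced $4$-cycle, for which it gives denominators at most $|V(\Gamma)|^{40 \cdot \mathrm{clique}(\Gamma)}$. As far as we know, the existence of a common denominator has remained open in the presence of induced $4$-cycles.

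\medskip \noindent
In this article, we obtain uniform bounds that do not rely on hyperbolicity. They depend on the following invariant, which is a variation on the staircases of \cite{HS, Fioravanti}.

\begin{definition}
A \emph{ladder of length $r$} in a quasi-median graph $X$ consists of distinct and pairwise non-transverse hyperplanes $K_1, \ldots, K_r$, together with hyperplanes $W_1, \ldots, W_r$, such that
\begin{itemize}
	\item $K_b$ separates $K_a$ from $K_c$ whenever $a<b<c$;
	\item $W_a$ is transverse to $K_b$ if and only if $a \leq b$.
\end{itemize}
We denote by $\lad(X)$ the supremum of the lengths of the ladders in $X$.
\end{definition}

\noindent
We also use the quantity $\HQC(g)$ of \cite{Gen}, which lies between $\mathrm{QC}(g)/2$ and $\mathrm{QC}(g)$. Its definition is recalled in Section~\ref{section:Essential}.

\begin{thm}\label{thm:Main}
Let $X$ be a quasi-median graph whose vertices each lie in at most $N$ cliques, and let $D \leq N$ be its cubical dimension. Let $\Omega X$ be either $\Gamma X$ or, provided that $X$ has no cut-vertex, $\Delta X$. If $g \in \mathrm{Isom}(X)$ has unbounded orbits in $\Omega X$, then $g^k$ has an axis in $\Omega X$ for some integer $k \geq 1$ satisfying both
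$$k \leq N \big( 2D \cdot \lad(X)+1 \big) \quad \text{and} \quad k \leq N \big( 2(D-1) \cdot \HQC(g)+1 \big).$$
\end{thm}

\noindent
The second inequality replaces the exponential dependence on $\mathrm{QC}(g)$ with a linear one. When $X$ is $\delta$-hyperbolic, it gives $k \leq N(2(D-1)\delta+1)$ in place of the bound $N^{8\delta}$ from \cite{Gen}; see Corollary~\ref{cor:Hyperbolic}. The first inequality does not involve $g$. It provides an analogue of Bowditch's theorem for the cube complexes studied by Behrstock, Hagen and Sisto \cite{BHS}.

\begin{cor}\label{cor:Factor}
Let $X$ be the one-skeleton of a uniformly locally finite CAT(0) cube complex with a factor system, for instance the universal cover of a compact special cube complex. There is an integer $L \geq 1$ such that $g^L$ has an axis in $\Gamma X$ for every $g \in \mathrm{Isom}(X)$ with unbounded orbits in $\Gamma X$. In particular, all translation lengths in $\Gamma X$ belong to $\frac{1}{L}\Z$. The same holds in $\Delta X$ if $X$ has no cut-vertex.
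\end{cor}

\noindent
Some hypothesis is needed here: denominators can be unbounded for a group acting geometrically on a median graph, as shown in \cite[Section~4.3]{Gen} from a construction of Shepherd \cite{Shepherd}. On the other hand, in the contact graph, the existence of an axis turns out to require no assumption on $X$.

\begin{thm}\label{thm:Contact}
Let $X$ be any quasi-median graph. Every isometry of $X$ with unbounded orbits in $\Gamma X$ has a positive power with an axis in $\Gamma X$. Hence every isometry of $X$ has rational translation length in $\Gamma X$.
\end{thm}

\noindent
The corresponding statement for crossing graphs is false (Remark~\ref{rem:Irrational}).

\medskip \noindent
We now turn to graph products. Let $\Gamma$ be a graph and $\mathcal{G}$ a family of non-trivial groups indexed by its vertices. The graph product $\Gamma \mathcal{G}$ acts on a quasi-median graph $\QM(\Gamma, \mathcal{G})$. We call its crossing graph $\Delta(\Gamma, \mathcal{G})$ the \emph{extension graph} of $\Gamma \mathcal{G}$; when the groups in $\mathcal{G}$ are infinite cyclic, this is the graph of Kim and Koberda.

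\begin{thm}\label{thm:GP}
Let $\Gamma$ be a finite connected graph with $n$ vertices and maximal degree $d$, and let $\mathcal{G}$ be a family of non-trivial groups indexed by $V(\Gamma)$. If $g \in \Gamma \mathcal{G}$ has unbounded orbits in $\Delta(\Gamma, \mathcal{G})$, then $g^k$ has an axis for some
$$1 \leq k \leq (d+1) \cdot \min(n, 2d+1) \leq n^2.$$
Consequently, the translation lengths of $\Gamma \mathcal{G}$ in $\Delta(\Gamma, \mathcal{G})$ have a common denominator that depends only on $d$. The same holds in the contact graph of $\QM(\Gamma, \mathcal{G})$.
\end{thm}

\noindent
In view of the linear bound of \cite{BSS} in girth at least $6$, one might expect a linear bound in general. In fact, the quadratic growth cannot be avoided.

\begin{thm}\label{thm:Sharp}
Let $n \geq 7$ be coprime to $6$, let $\Gamma$ be the complement of the cycle of length $n$, and let $\mathcal{G}$ be any family of non-trivial groups indexed by $V(\Gamma)$. Then $\Gamma \mathcal{G}$ contains an element whose translation length in $\Delta(\Gamma, \mathcal{G})$ is, in lowest terms,
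$$\frac{n}{(n-1)(n-3)/4}.$$
\end{thm}

\noindent
Here $d=n-3$, so Theorem~\ref{thm:GP} bounds the denominator by $n(n-2)$. The two theorems therefore match up to a factor tending to $4$. We do not know the optimal constant.

\paragraph{Strategy.} In \cite{Delzant, Bowditch, BSS, Gen}, the power $k$ is bounded by the width of an invariant quasi-line. The quasi-line used in \cite{Gen} can be arbitrarily wide as $g$ varies in a fixed right-angled Artin group. We do not estimate its width. Instead, we take $k$ minimal and compare the $k$ translates of an axis of $g^k$. They carry a real-valued height function, and minimality forbids certain shortcuts between them. This forces a ladder to appear when $k$ is large. Two preliminary steps follow earlier work: pushing geodesics towards the isometry (Proposition~\ref{prop:Tight}) adapts an argument from the proof of \cite[Theorem~4.1]{Gen}, and extracting an axis from a finite quotient (Proposition~\ref{prop:Exists}) is a minimum mean cycle argument in the spirit of \cite{Delzant}. Statement numbers for \cite{Gen} refer to its arXiv version.

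\section{Quasi-median geometry}

\subsection{Generalities}

\noindent
We refer to \cite{QM} or \cite[Section~2]{Gen} for background on quasi-median graphs. They include median graphs, that is, one-skeleta of CAT(0) cube complexes. A \emph{clique} is a maximal complete subgraph. A \emph{hyperplane} is a class of edges for the equivalence relation generated by lying in a common triangle and by being opposite in an induced $4$-cycle. The endpoints of the edges of a hyperplane $J$ span its \emph{carrier} $N(J)$, and deleting these edges cuts the graph into the \emph{sectors} of $J$. Two distinct hyperplanes are \emph{transverse} if they contain consecutive sides of an induced $4$-cycle. Two hyperplanes are \emph{in contact} if their carriers meet, and \emph{tangent} if in addition they are distinct and not transverse. The \emph{cubical dimension} is the largest size of a family of pairwise transverse hyperplanes.

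\medskip \noindent
A subgraph $Y$ is \emph{gated} if, for each vertex $x$, some vertex of $Y$ (the \emph{gate} of $x$) lies on a geodesic from $x$ to any given vertex of $Y$. Gated subgraphs are convex. We use the following standard facts.

\begin{thm}[{\cite[Section~2]{QM}}]\label{thm:Facts}
In a quasi-median graph, the following assertions hold.
\begin{itemize}
	\item[(i)] A hyperplane has at least two sectors, and its carrier meets all of them. Sectors and carriers are gated.
	\item[(ii)] A path is a geodesic if and only if it crosses no hyperplane twice. The distance between two vertices is the number of hyperplanes separating them.
	\item[(iii)] Finitely many pairwise intersecting gated subgraphs have a non-empty intersection, which is gated.
	\item[(iv)] Two disjoint gated subgraphs lie in distinct sectors of some hyperplane.
	\item[(v)] If $H$ and $J$ are distinct and not transverse, then $N(H)$ is contained in a sector of $J$. If they are transverse, then every sector of $H$ meets every sector of $J$.
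\end{itemize}
\end{thm}

\noindent
We write $\st(J)$ for the set consisting of $J$ and the hyperplanes transverse to $J$. A hyperplane $H$ \emph{lies in} a sector $S$ if $N(H) \subset S$. Thus either $H$ lies in a sector of $J$, or $H \in \st(J)$ and $N(H)$ meets at least two sectors of $J$.

\begin{lemma}\label{lem:Basic}
Let $X$ be a quasi-median graph and $S$ a sector of a hyperplane $J$.
\begin{itemize}
	\item[(a)] A path in $\Gamma X$ from a hyperplane that lies in $S$ to a hyperplane that does not lie in $S$ has a vertex in $\st(J)$.
	\item[(b)] If a hyperplane $K$ lies in $S$, and if $T$ is the sector of $K$ in which $J$ lies, then $S$ contains every sector of $K$ other than $T$.
	\item[(c)] If each vertex of $X$ lies in at most $N$ cliques, then a family of hyperplanes that are pairwise in contact has at most $N$ members.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), consider the first hyperplane of the path that does not lie in $S$. Its carrier meets $S$, so it lies in no sector of $J$. For (b), a sector of $K$ other than $T$ is connected, contains no edge of $J$, and meets $N(K) \subset S$. For (c), Theorem~\ref{thm:Facts}(iii) gives a vertex common to the carriers of any finite subfamily, and each of these hyperplanes contains a different clique through this vertex.
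\end{proof}

\subsection{Crossing and contact graphs}\label{section:Setting}

\noindent
The contact graph is connected. If $X$ has no cut-vertex and its vertices each lie in at most $N$ cliques, then $\Delta X$ is connected too, and hyperplanes in contact are at distance at most $N$ in $\Delta X$ \cite[Section~3]{Gen}. In this case $\dG \leq d_{\Delta X} \leq N \dG$.

\paragraph{Standing assumptions.} Until the end of Section~\ref{section:Minimal}, $X$ is a quasi-median graph and one of the following holds:
\begin{itemize}
	\item $\Omega X= \Gamma X$, with no further assumption on $X$;
	\item $\Omega X = \Delta X$, $X$ has no cut-vertex, and its vertices each lie in at most $N$ cliques.
\end{itemize}
We fix $g \in \mathrm{Isom}(X)$ with unbounded orbits in $\Omega X$, or equivalently in $\Gamma X$, and we denote by $\tau$ its translation length in $\Omega X$.

\medskip \noindent
Every path in $\Omega X$ is a path in $\Gamma X$, and each set $\st(J)$ has diameter at most $2$ in $\Omega X$. We also record an elementary criterion.

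\begin{lemma}\label{lem:Criterion}
We have $\dO(H,g^jH) \geq |j| \tau$ for every hyperplane $H$ and every $j \in \Z$. If equality holds and $j \tau>0$, then the $\langle g^j \rangle$-translates of any geodesic from $H$ to $g^jH$ form an axis of $g^j$.
\end{lemma}

\begin{proof}
The inequality follows from $\dO(H,g^{mj}H) \leq m\, \dO(H,g^jH)$ by letting $m \to + \infty$. In case of equality, $m$ consecutive translates form a path of length $mj\tau$. By the inequality, its endpoints are at distance at least $mj \tau$.
\end{proof}

\section{Hyperplanes along an isometry}

\subsection{Essential hyperplanes}\label{section:Essential}

\noindent
Our first lemma is a version of a criterion from \cite[Section~3.3]{Gen}. We give a proof that does not require an axis in $X$.

\begin{lemma}\label{lem:Loxo}
The translation length of $g$ in $\Gamma X$ is positive, hence so is $\tau$. Moreover, there are a hyperplane $J$, a sector $S$ of $J$ and an element $h \in \langle g \rangle$ such that $h^mJ$ lies in $S$ if and only if $m>0$.
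\end{lemma}

\begin{proof}
Fix a hyperplane $A$ and a vertex $o \in N(A)$, and set $\ell:=d_X(o,go)$. Choose $n \geq 1$ with $\dG(A,g^nA)>3(\ell+1)$. List $A$, then the hyperplanes crossed by a geodesic $\gamma$ from $o$ to $g^no$, then $g^nA$. Consecutive terms are in contact, so $\gamma$ crosses hyperplanes $J_1, \ldots, J_{\ell+1}$ with $\dG(A,J_i)=3i$. Let $S_i$ be the sector of $J_i$ containing $g^no$.

\medskip \noindent
For each $i$, there is an integer $m$ with $g^mo \notin S_i$ and $g^{m+1}o \in S_i$. So the pair $(J_i,S_i)$ has a $\langle g \rangle$-translate whose sector contains $go$ but not $o$. There are only $\ell$ such pairs. Hence two of the $(J_i,S_i)$ have the form $(J,S)$ and $(hJ,hS)$ with $h \in \langle g \rangle$, and we may assume that $\gamma$ crosses $J$ first. As $\dG(J,hJ) \geq 3$, the hyperplane $hJ$ lies in $S$, while $J$ lies in a sector of $hJ$ other than $hS$. Lemma~\ref{lem:Basic}(b) gives $hS \subset S$. Therefore $h^jJ$ lies in $h^iS$ if $j>i$, and its carrier is disjoint from $h^iS$ if $j<i$.

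\medskip \noindent
The sets $\st(h^iJ)$ are pairwise disjoint. Indeed, suppose that $H \in \st(h^iJ) \cap \st(h^jJ)$ with $i<j$. Then either $j=i+1$, or $N(H)$ meets both $h^{i+1}S$ and its complement. In both cases $H \in \st(h^{i+1}J)$, which contradicts $\dG(J,hJ) \geq 3$. By Lemma~\ref{lem:Basic}(a), a path from $J$ to $h^mJ$ meets $\st(h^iJ)$ for all $0<i<m$. Thus $\dG(J,h^mJ) \geq m-2$.
\end{proof}

\noindent
In particular, $\langle g \rangle$ acts freely on the set of hyperplanes. Let $K,A,B$ be hyperplanes. When $|n|$ is large, the $g^n$-translate of a fixed path from $A$ to $B$ in $\Gamma X$ avoids $\st(K)$. By Lemma~\ref{lem:Basic}(a), $g^nA$ and $g^nB$ then lie in the same sector of $K$. Applying this in particular to $B=gA$, we find sectors $K^+$ and $K^-$ of $K$ with the following property:
$$\text{for every hyperplane $A$ and all large $n$, \ $g^nA$ lies in $K^+$ and $g^{-n}A$ lies in $K^-$.}$$
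Clearly $(gK)^{\pm}=gK^{\pm}$.

\begin{definition}
A hyperplane $K$ is \emph{essential} if $K^+ \neq K^-$. A sector of a hyperplane $K$ is \emph{lateral} if it is neither $K^+$ nor $K^-$. A hyperplane is \emph{tight} if it lies in no lateral sector.
\end{definition}

\noindent
The hyperplane $J$ of Lemma~\ref{lem:Loxo} is essential. Given a vertex $o$, a hyperplane is essential exactly when it separates $g^{-n}o$ from $g^no$ for all large $n$. It then has a translate separating $o$ from $go$. So there are only finitely many $\langle g \rangle$-orbits of essential hyperplanes, and by Lemma~\ref{lem:Loxo} a bounded subset of $\Gamma X$ contains only finitely many essential hyperplanes.

\medskip \noindent
Let $\HQC(g)$ be the largest $r$ for which there are two families of $r$ essential hyperplanes, each member of the first being transverse to each member of the second. It is finite by the previous paragraph. The essential hyperplanes are those crossing any given axis of $g$ in $X$, so this agrees with the definition in \cite[Section~2.4]{Gen}.

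\medskip \noindent
For an essential hyperplane $K$ and an arbitrary hyperplane $H$, we write
$$H<K \text{ if $H$ lies in $K^-$,} \qquad K<H \text{ if $H$ lies in $K^+$.}$$
If $H$ is tight, exactly one of $H<K$, $K<H$ and $H \in \st(K)$ holds. The second item below shows that the notation is unambiguous when $H$ is essential as well.

\begin{lemma}\label{lem:Order}
Let $K,L$ be essential hyperplanes and $H,H'$ tight hyperplanes.
\begin{itemize}
	\item[(i)] $L$ is tight.
	\item[(ii)] $L$ lies in $K^+$ if and only if $K$ lies in $L^-$, and then $L^+ \subset K^+$ and $K^- \subset L^-$. Hence $<$ partially orders the essential hyperplanes, and the incomparable pairs are the transverse ones. Also, $H<K \leq L$ implies $H<L$, and $K \leq L<H$ implies $K<H$.
	\item[(iii)] There is no $j>0$ such that $g^jK<K$.
	\item[(iv)] $H$ and $H'$ are not in contact if and only if there is an essential hyperplane $J$ with $H<J<H'$ or $H'<J<H$.
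	\item[(v)] If $K<H$, then there is an essential hyperplane $J$ tangent to $H$ with $K \leq J<H$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $L$ lies in a sector $S$ of some hyperplane $J$, and let $T$ be the sector of $L$ in which $J$ lies. If $L^\epsilon \neq T$ for a sign $\epsilon$, then $L^\epsilon \subset S$ by Lemma~\ref{lem:Basic}(b), hence $S=J^\epsilon$. This happens for at least one sign, which proves (i). If $J=K$ and $S=K^+$, it cannot happen for the sign $-$, so $T=L^-$. The converse is symmetric, and the inclusions follow from Lemma~\ref{lem:Basic}(b). This proves (ii).

\medskip \noindent
If $g^jK<K$ with $j>0$, then $g^{mj}K$ lies in $K^-$ for all $m \geq 1$. This is impossible since $K^+ \neq K^-$, which proves (iii). If $N(H)$ and $N(H')$ are disjoint, they lie in distinct sectors of some hyperplane, and neither sector is lateral. This proves the non-trivial implication in (iv).

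\medskip \noindent
For (v), the essential hyperplanes $J$ with $K<J<H$ separate $N(K)$ from $N(H)$, so they are finite in number. Choose $J$ maximal subject to $K \leq J<H$. If $J$ is not in contact with $H$, then (iv) gives an essential $J'$ with $J<J'<H$ or $H<J'<J$. The first case contradicts maximality, and the second gives $H<J$, which is absurd.
\end{proof}

\subsection{Tight geodesics}

\noindent
The next proposition allows us to discard the hyperplanes that are not tight. The terminology is borrowed from \cite{Bowditch}.

\begin{prop}\label{prop:Tight}
Any two tight hyperplanes are joined in $\Omega X$ by a geodesic all of whose vertices are tight.
\end{prop}

\begin{proof}
Let $c(H)$ be the number of hyperplanes having a lateral sector in which $H$ lies. This number is finite. To see this, fix essential hyperplanes $J,J'$ with $\dG(J,J') \geq 3$. If $H$ lies in a lateral sector of $K$, then one of $J,J'$ is not in $\st(K)$, and it lies in $K^+$ or $K^-$ because it is tight. So $K$ is one of the finitely many hyperplanes separating $N(H)$ from $N(J)$ or from $N(J')$.

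\medskip \noindent
Among the geodesics $H_0, \ldots, H_\ell$ between two given tight hyperplanes, choose one that minimises $\sum_i c(H_i)$. Suppose that some $H_i$ lies in a lateral sector $S$ of a hyperplane $K$. Neither $H_0$ nor $H_\ell$ lies in $S$, so the geodesic meets $\st(K)$ both before and after $H_i$. Since $\st(K)$ has diameter at most $2$, this happens at $H_{i-1}$ and $H_{i+1}$, and both are transverse to $K$. Replacing $H_i$ with $K$ therefore gives another geodesic.

\medskip \noindent
It remains to check that $c(K)<c(H_i)$. Suppose that $K$ lies in a lateral sector $S'$ of a hyperplane $K'$. If $K'$ lay in $S$, Lemma~\ref{lem:Basic}(b) would give $K^+ \subset S'$, and $S'$ would not be lateral. So $K'$ lies in another sector of $K$, and the same lemma gives $S \subset S'$. Thus every hyperplane counted by $c(K)$ is counted by $c(H_i)$. The hyperplane $K$ is counted only by $c(H_i)$, so we have reached a contradiction.
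\end{proof}

\section{Axes and rational translation lengths}

\subsection{Existence of axes}

\noindent
By Lemma~\ref{lem:Criterion}, the following statement proves Theorem~\ref{thm:Contact}. It also recovers the Axis Theorem of \cite{Gen}.

\begin{prop}\label{prop:Exists}
There are a tight hyperplane $H$ and an integer $k \geq 1$ such that $\dO(H,g^kH)=k \tau$.
\end{prop}

\begin{proof}
The \emph{type} of a tight hyperplane $H$ is the function that records, for each essential hyperplane $K$, which of $H<K$, $K<H$ and $H \in \st(K)$ holds. By Lemma~\ref{lem:Order}(iv), whether two tight hyperplanes are in contact depends only on their types. In particular, hyperplanes of the same type are in contact. As $g$ has positive translation length in $\Gamma X$, it follows that $\langle g \rangle$ acts freely on the set of types.

\begin{claim}
There are only finitely many $\langle g \rangle$-orbits of types.
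\end{claim}

\noindent
Let $H$ be tight and $J$ essential. For large $n$ we have $J<g^nH$, that is, $g^{-n}J<H$. By Lemma~\ref{lem:Order}(v), $H$ is in contact with an essential hyperplane $L$. If $K$ is essential and $\dG(K,L) \geq 3$, then $H$ and $L$ lie in the same sector of $K$. So the type of $H$ is determined by $L$ and by its values at the finitely many essential hyperplanes within distance $2$ of $L$. There are finitely many orbits of essential hyperplanes, so the claim follows.

\begin{claim}
There is a non-empty, $\langle g \rangle$-invariant, isometrically embedded subgraph $T \subset \Omega X$ whose vertices are tight and fall into finitely many orbits.
\end{claim}

\noindent
If $\Omega X= \Delta X$, let $T$ be spanned by all the tight hyperplanes. Each type has at most $N$ representatives by Lemma~\ref{lem:Basic}(c), and Proposition~\ref{prop:Tight} applies. If $\Omega X= \Gamma X$, let $T$ be spanned by a $\langle g \rangle$-invariant set containing exactly one representative of each type. Two vertices of $T$ are joined by a geodesic of tight hyperplanes, and replacing each of these with the representative of its type gives a geodesic in $T$. This proves the claim.

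\medskip \noindent
Let $R$ be the number of orbits of vertices in $T$, and set
$$\rho:= \min \left\{ \frac{\dO(H,g^jH)}{|j|} \ \middle|\ H \in T,\ j \neq 0,\ \dO(H,g^jH) \leq R \right\}.$$
The set is finite because $|j| \leq R/\tau$. It is non-empty because a geodesic of length $R$ in $T$ has two vertices in the same orbit. We have $\rho \geq \tau$, and it suffices to prove that $\rho \leq \tau$.

\medskip \noindent
We show by induction on $\ell:= \dO(H,g^nH)$ that $\rho |n| \leq \ell$ for all $H \in T$ and $n \in \Z$. This is clear if $\ell \leq R$. Otherwise, let $H_0, \ldots, H_\ell$ be a geodesic in $T$ from $H$ to $g^nH$. There are $0 \leq a<b \leq R$ and $j \neq 0$ with $H_b=g^jH_a$, so $\rho|j| \leq b-a$. The path
$$H_0, \ldots, H_a,\ g^{-j}H_{b+1}, \ldots, g^{-j}H_\ell$$
joins $H$ to $g^{n-j}H$. By induction, $\rho|n-j| \leq \ell-(b-a)$, and adding the two inequalities gives $\rho |n| \leq \ell$. Letting $n \to + \infty$, we conclude that $\rho \leq \tau$.
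\end{proof}

\subsection{The minimal power}\label{section:Minimal}

\noindent
From now on, $k$ denotes the \emph{least} positive integer such that $\dO(H,g^kH)=k\tau$ for some tight hyperplane $H$. Set $p:=k\tau$. By Lemma~\ref{lem:Criterion} and Proposition~\ref{prop:Tight}, there is a geodesic $(A_i)_{i \in \Z}$ of tight hyperplanes with $g^kA_i=A_{i+p}$. We call its translates by $1,g, \ldots, g^{k-1}$ the \emph{strands}, and we let $\mathcal{A}:= \{g^jA_i \mid i,j \in \Z\}$ be the set of their vertices.

\begin{lemma}\label{lem:Height}
The formula $\beta(g^jA_i):=i+j\tau$ defines a map $\beta : \mathcal{A} \to \mathbb{R}$ that is $1$-Lipschitz with respect to $\dO$. Moreover, the $k$ strands are pairwise disjoint.
\end{lemma}

\begin{proof}
By translation and symmetry, the first assertion reduces to the inequality
$$\dO(A_i,g^jA_{i'}) \geq i'+j\tau-i \qquad (i,i',j \in \Z).$$
Replacing $(i',j)$ with $(i'-p,j+k)$ changes neither side, so we may assume that $i' \leq i$. Then
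$$j \tau \leq \dO(A_{i'},g^jA_{i'}) \leq (i-i')+ \dO(A_i,g^jA_{i'}),$$
as required. If two strands met, we would have $g^jA_i=A_{i'}$ for some $0<j<k$. Comparing the values of $\beta$ would give $i'-i=j\tau$, hence $\dO(A_i,g^jA_i)=j\tau$. This contradicts the minimality of $k$.
\end{proof}

\noindent
We call $\beta(H)$ the \emph{height} of $H$. Let $\sigma : \mathcal{A} \to \mathcal{A}$ be the bijection $g^jA_i \mapsto g^jA_{i+1}$. It commutes with $g$ and raises heights by $1$. We will use two observations.
\begin{itemize}
	\item For every $c \in \mathbb{R}$, exactly $k$ elements of $\mathcal{A}$ have their height in $[c,c+1)$, one on each strand.
	\item If $H \in \mathcal{A}$ and $K$ is essential, then $\sigma^{-m}H<K<\sigma^mH$ for all large $m$, since a strand is a finite union of $\langle g^k \rangle$-orbits. In particular, every strand meets $\st(K)$.
\end{itemize}
All our upper bounds rest on the next lemma.

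\begin{lemma}\label{lem:Key}
Let $H,H' \in \mathcal{A}$ and let $K$ be an essential hyperplane with $H<K<H'$. Then $\beta(H)<\beta(H')$. If moreover $\beta(H')<\beta(H)+1$, then $K$ is transverse to both $\sigma H$ and $\sigma^{-1}H'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Basic}(a), there are $a,b \geq 1$ such that $\sigma^aH$ and $\sigma^{-b}H'$ belong to $\st(K)$. Then
$$a+b- \big( \beta(H')- \beta(H) \big) \leq \dO(\sigma^aH, \sigma^{-b}H') \leq 2.$$
Hence $\beta(H) \leq \beta(H')$. If $\beta(H')<\beta(H)+1$, then $a=b=1$ and the distance above exceeds $1$. So neither $\sigma H$ nor $\sigma^{-1}H'$ equals $K$, and both are transverse to $K$.

\medskip \noindent
It remains to exclude the equality $\beta(H)= \beta(H')$. Suppose that it holds. After translating by a power of $g$, we can write $H'=A_{i'}$ and $H=g^jA_i$ with $i'-p<i \leq i'$. Then $j\tau=i'-i$, so $0 \leq j<k$, and $j \neq 0$ because $H \neq H'$. By the previous paragraph, $K$ is transverse to $g^jA_{i+1}$ and to $A_{i'-1}$. Hence $g^jK$ is transverse to $g^jA_{i'-1}$.

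\medskip \noindent
If $i'-i \geq 2$, then $K, g^jA_{i+1}, \ldots, g^jA_{i'-1}, g^jK$ is a path of length $i'-i$. If $i'-i=1$, then $g^jK$ is transverse to $H$, so its carrier meets $K^-$. By Lemma~\ref{lem:Order}(iii), $g^jK$ does not lie in $K^-$, so $g^jK \in \st(K)$. In both cases, $\dO(K,g^jK) \leq i'-i=j\tau$. As $K$ is tight and $0<j<k$, this contradicts the minimality of $k$.
\end{proof}

\noindent
Combined with Lemma~\ref{lem:Order}(iv), this yields:

\begin{cor}\label{cor:Level}
Two elements of $\mathcal{A}$ with the same height are in contact. \qed
\end{cor}

\subsection{General case}

\noindent
We now assume that each vertex of $X$ lies in at most $N$ cliques, and we keep the notation of Section~\ref{section:Minimal}. Recall that a partially ordered set whose chains have size at most $r$ and whose antichains have size at most $s$ has at most $rs$ elements. Antichains of essential hyperplanes have size at most $D$.

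\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We prove the two inequalities for the minimal power $k$.

\medskip \noindent
\emph{First inequality.} Consider the $k$ elements of $\mathcal{A}$ with height in $[0,1)$, and group them into levels according to their heights. A level has at most $N$ elements, by Corollary~\ref{cor:Level} and Lemma~\ref{lem:Basic}(c). Run through the levels in increasing order and gather them into blocks, closing a block as soon as it has more than $N$ elements. This produces $m$ blocks of size at most $2N$ and a remainder of size at most $N$. Hence $k \leq N(2m+1)$.

\medskip \noindent
The $i$th block contains two hyperplanes that are not in contact. So it contains hyperplanes $Y_i,Z_i$ with $Y_i<K_i<Z_i$ for some essential $K_i$. By Lemma~\ref{lem:Key},
$$0 \leq \beta(Y_1)<\beta(Z_1)<\beta(Y_2)<\beta(Z_2)< \cdots < \beta(Z_m)<1.$$
If $i<j$, we cannot have $K_j \leq K_i$, because $Y_j<K_i<Z_i$ would contradict Lemma~\ref{lem:Key}. So the $K_i$ are distinct, and there are indices $i_1< \cdots <i_r$ with $r \geq m/D$ and $K_{i_1}< \cdots <K_{i_r}$.

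\medskip \noindent
Set $W_a:= \sigma Y_{i_a}$. If $a \leq b$, then $Y_{i_a}<K_{i_b}<Z_{i_b}$, so $W_a$ is transverse to $K_{i_b}$ by Lemma~\ref{lem:Key}. The same lemma shows that $\sigma^{-1}Z_{i_b}$ is transverse to $K_{i_b}$. If $a>b$, then
$$\dO(W_a, \sigma^{-1}Z_{i_b}) \geq 2+ \beta(Y_{i_a})- \beta(Z_{i_b})>2,$$
so $W_a$ is not transverse to $K_{i_b}$. We have found a ladder of length $r$. Therefore $m \leq D \cdot \lad(X)$, which proves the first inequality.

\medskip \noindent
\emph{Second inequality.} Write $h:=\HQC(g)$.

\begin{claim}\label{claim:Degree}
Some essential hyperplane is transverse to at most $2(D-1)h$ essential hyperplanes.
\end{claim}

\noindent
For transverse essential hyperplanes $K$ and $L$, let $U(K,L)$ be the set of essential hyperplanes $K' \geq K$ that are transverse to $L$. Any $K' \in U(K,L)$ is transverse to any $L' \in U(L,K)$, since $K' \leq L'$ would give $K \leq L'$, and $L' \leq K'$ would give $L \leq K'$. So one of these two sets has size at most $h$. Draw an arrow from $K$ to $L$ whenever $|U(K,L)| \leq h$. Every transverse pair then carries at least one arrow.

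\medskip \noindent
Fix $L$ and consider the tails of the arrows pointing to $L$. A chain of tails is contained in $U(K,L)$, where $K$ is any of its elements that is below all the others; so finite chains, and hence all chains, have size at most $h$. An antichain of tails has size at most $D-1$, because its members are transverse to $L$. So at most $(D-1)h$ arrows point to $L$. Now $\langle g \rangle$ preserves the arrows and acts freely on the essential hyperplanes with finitely many orbits. Counting the orbits of arrows by their heads and by their tails, we see that in-degree and out-degree have the same average over these orbits. The claim follows.

\medskip \noindent
Let $K$ be given by Claim~\ref{claim:Degree}. Choose an element of $\st(K)$ on each strand, and list these as $H_1, \ldots, H_k$ by non-decreasing height. Let $m:= \lfloor (k-1)/N \rfloor$. For $1 \leq i \leq m$, two of the hyperplanes $H_{(i-1)N+1}, \ldots, H_{iN+1}$ are not in contact. Call them $Y_i$ and $Z_i$, in such a way that $Y_i<K_i<Z_i$ for some essential $K_i$. For $i<j$ we have $\beta(Z_i) \leq \beta(Y_j)$, so $K_i \neq K_j$ by Lemma~\ref{lem:Key}. The carrier $N(K)$ meets $N(Y_i) \subset K_i^-$ and $N(Z_i) \subset K_i^+$, and $K_i \neq K$ because $Y_i \in \st(K)$. So each $K_i$ is transverse to $K$. We conclude that $m \leq 2(D-1)h$, and $k \leq N(m+1)$ gives the second inequality.
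\end{proof}

\subsection{Hyperbolic graphs and factor systems}

\noindent
We say that a graph is \emph{$\delta$-hyperbolic} if each side of a geodesic triangle lies in the $\delta$-neighbourhood of the union of the other two.

\begin{cor}\label{cor:Hyperbolic}
In Theorem~\ref{thm:Main}, if $X$ is $\delta$-hyperbolic, then one can take $k \leq N(2(D-1)\delta+1)$.
\end{cor}

\begin{proof}
Let $\mathcal{H}$ and $\mathcal{V}$ be two transverse families of $r \geq 1$ essential hyperplanes. It suffices to show that $r \leq \delta$. Choose vertices $x$ and $y$ with $x \in K^-$ and $y \in K^+$ for all $K \in \mathcal{H} \cup \mathcal{V}$. Let $u$ be the gate of $x$ in $C:=\bigcap_{H \in \mathcal{H}} H^+$. It lies on a geodesic from $x$ to $y$. For $V \in \mathcal{V}$, the sector $V^-$ meets $C$ by Theorem~\ref{thm:Facts}(iii) and~(v), so $u \in V^-$ by convexity. Symmetrically, some geodesic $\gamma$ from $x$ to $y$ passes through a vertex $u'$ lying in every $V^+$ and every $H^-$. The vertices of $\gamma$ before $u'$ lie in every $H^-$, and those after $u'$ lie in every $V^+$. Thus $r \leq d_X(u,\gamma) \leq \delta$.
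\end{proof}

\noindent
In a CAT(0) cube complex, a \emph{combinatorial hyperplane} is the intersection of the carrier of a hyperplane with one of its two halfspaces. A \emph{factor system} \cite[Definition~8.1]{BHS} is a family $\mathfrak{F}$ of convex subcomplexes which has, among others, the following properties:
\begin{itemize}
	\item every combinatorial hyperplane with more than one vertex belongs to $\mathfrak{F}$;
	\item the number of members of $\mathfrak{F}$ containing a given vertex is uniformly bounded;
	\item there is a constant $\xi$ such that the gate projection of a member of $\mathfrak{F}$ to another belongs to $\mathfrak{F}$ as soon as its diameter is at least $\xi$.
\end{itemize}
Universal covers of compact special cube complexes have factor systems \cite[Proposition~B]{BHS}.

\begin{proof}[Proof of Corollary~\ref{cor:Factor}]
By Theorem~\ref{thm:Main}, it suffices to show that $\lad(X)$ is finite. Consider a ladder $K_1, \ldots, K_r$, $W_1, \ldots, W_r$, and choose a combinatorial hyperplane $E_b$ of each $K_b$. It is crossed by $W_1$, so it belongs to $\mathfrak{F}$. For $b<r$, let $F_b$ be the gate projection of $E_b$ to $E_r$. This is a convex subcomplex, and a hyperplane crossing $E_r$ never separates a vertex from its gate in $E_r$. Hence $F_b$ is the intersection of $E_r$ with all the halfspaces that contain $E_b$ and whose hyperplane crosses $E_r$.

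\medskip \noindent
Suppose that $b+1<r$, and that $W$ crosses $E_r$ but not $E_{b+1}$. Then $W$ lies on the same side of $K_{b+1}$ as $K_r$. By Lemma~\ref{lem:Basic}(b), $K_b$ and $K_{b+1}$ lie on the same side of $W$. It follows that $F_b \subset F_{b+1}$. The inclusion is strict, because $W_{b+1}$ crosses $F_{b+1}$ but not $F_b$. By uniform local finiteness, only boundedly many terms of the chain $F_1 \subsetneq \cdots \subsetneq F_{r-1}$ have diameter less than $\xi$. The other terms belong to $\mathfrak{F}$ and share a vertex, so their number is bounded as well.
\end{proof}

\subsection{Some examples}

\begin{remark}
The linear dependence on $\lad(X)$ and on $\HQC(g)$ in Theorem~\ref{thm:Main} is optimal. The staircases $X_n \subset \Z^2$ of \cite[Section~4.3]{Gen} have $N \leq 4$ and $D=2$, and they admit isometries of translation length $2/n$ in $\Delta X_n$. Each hyperplane of $X_n$ is transverse to $O(n)$ others, so both invariants are $O(n)$.
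\end{remark}

\begin{remark}\label{rem:Irrational}
Theorem~\ref{thm:Contact} has no analogue for crossing graphs. Given a connected graph $Y$, let $X$ be its simplex graph. Its vertices are the finite, possibly empty, complete subgraphs of $Y$, and two of them are adjacent when they differ by one vertex. Then $X$ is median, and $\Delta X$ is isomorphic to $Y$ equivariantly under $\mathrm{Aut}(Y)$; see \cite{KM} or \cite[Proposition~2.19]{Hagen}. Since $\Delta X$ is connected, $X$ has no cut-vertex. Taking for $Y$ one of the Cayley graphs of \cite{Conner}, we obtain an isometry of $X$ with irrational translation length in $\Delta X$.
\end{remark}

\section{Graph products of groups}

\noindent
Let $\Gamma$ be a finite connected graph and $\mathcal{G}= \{G_u \mid u \in V(\Gamma)\}$ a family of non-trivial groups. The \emph{graph product} $\Gamma \mathcal{G}$ is obtained from the free product of the $G_u$ by making $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. Let $X:=\QM(\Gamma, \mathcal{G})$ be its Cayley graph with respect to $\bigcup_u G_u \setminus \{1\}$. We write $\langle \mathrm{star}(u) \rangle$ for the subgroup generated by $G_u$ and the $G_v$ with $v$ adjacent to $u$. The following facts are taken from \cite[Section~8.1]{QM}; see also \cite[Section~6]{Gen}.
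\begin{itemize}
	\item $X$ is quasi-median and has no cut-vertex. The cliques through a vertex $x$ are the cosets $xG_u$, $u \in V(\Gamma)$.
	\item All the cliques of a hyperplane are cosets of the same $G_u$, and we call $u$ the \emph{label} of the hyperplane. The hyperplane containing $xG_u$ has carrier $x \langle \mathrm{star}(u) \rangle$.
	\item Two distinct hyperplanes in contact have distinct labels, and they are transverse if and only if their labels are adjacent.
	\item A word in the generators labels a geodesic if any two letters from the same $G_u$ are separated by a letter from some $G_v$ with $v \notin \mathrm{star}(u)$.
\end{itemize}

\subsection{Uniform denominators}

\noindent
Let $\Omega X$ be $\Delta X$ or $\Gamma X$, and let $g \in \Gamma \mathcal{G}$ have unbounded orbits in $\Omega X$. We keep the notation of Section~\ref{section:Minimal}, and we let $d$ be the maximal degree of $\Gamma$. Theorem~\ref{thm:GP} will follow from a bound on how often a label can repeat.

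\begin{prop}\label{prop:Label}
For all $v \in V(\Gamma)$ and $c \in \mathbb{R}$, at most $d+1$ elements of $\mathcal{A}$ have label $v$ and height in $[c,c+1)$.
\end{prop}

\begin{proof}
Let $V_1, \ldots, V_m$ be these elements. No two are in contact, so by Corollary~\ref{cor:Level} we may assume that $\beta(V_1)< \cdots < \beta(V_m)$. Set
$$I_j:= \{ K \text{ essential} \mid V_1<K<V_j \}.$$
This is a finite set, and we let $\Sigma_j \subset V(\Gamma)$ be the set of the labels of its elements. By Lemma~\ref{lem:Key}, every element of $I_m$ is transverse to $\sigma V_1$, so $|\Sigma_m| \leq d$. It is therefore enough to prove that $\Sigma_j \subsetneq \Sigma_{j+1}$ for all $1 \leq j<m$. We fix such a $j$ and set $U:= \sigma^{-1}V_j$.

\medskip \noindent
We will use the following observation twice. If an essential hyperplane $L$ is tangent to one of the $V_i$, then its label is not in $\mathrm{star}(v)$, so \emph{every} $V_i$ satisfies $V_i<L$ or $L<V_i$.

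\begin{claim}
We have $I_j \subset I_{j+1}$.
\end{claim}

\noindent
Let $K \in I_j$. By Lemma~\ref{lem:Order}(v), there is an essential $L$ tangent to $V_j$ with $K \leq L<V_j$. Lemma~\ref{lem:Key} excludes $V_{j+1}<L$. Hence $K \leq L<V_{j+1}$, and $K \in I_{j+1}$.

\begin{claim}\label{claim:Blocker}
Some $K \in I_{j+1}$ satisfies $U<K$.
\end{claim}

\noindent
Since $\beta(V_{j+1})- \beta(U)>1$, the hyperplanes $U$ and $V_{j+1}$ are at distance at least $2$ in $\Omega X$. They are not in contact. This is immediate if $\Omega X= \Gamma X$. If $\Omega X= \Delta X$, then the label of $U$ is adjacent to $v$, so contact would imply transversality.

\medskip \noindent
By Lemmas~\ref{lem:Order}(iv) and~\ref{lem:Key}, there is an essential $K$ with $U<K<V_{j+1}$. By Lemma~\ref{lem:Order}(v), we may take $K$ tangent to $V_{j+1}$. Since $N(V_j)$ meets $N(U) \subset K^-$, we have $V_j<K$. Now $K<V_1$ would give $\beta(V_j)<\beta(V_1)$, so $V_1<K$. This proves the claim.

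\begin{claim}
If $B$ is a minimal element of $\{K \in I_{j+1} \mid U<K\}$, then the label of $B$ does not belong to $\Sigma_j$.
\end{claim}

\noindent
Suppose that some $B' \in I_j$ has the same label as $B$. By Lemma~\ref{lem:Key}, $B'$ is transverse to $U$, so the labels of $U$ and $B$ are adjacent. As $U<B$, these two hyperplanes are not transverse, so they are not in contact. Lemma~\ref{lem:Order}(iv) gives an essential $L$ with $U<L<B$; the other order is excluded because it would imply $B<U$. By Lemma~\ref{lem:Order}(v), we may take $L$ tangent to $B$. The labels of $L$ and $B'$ are then distinct and non-adjacent, so $L$ and $B'$ are comparable.

\medskip \noindent
If $L<B'$, then $U<B'$, although $U$ is transverse to $B'$. If $B'<L$, then $V_1<L<V_{j+1}$, so $L \in I_{j+1}$, and $U<L<B$ contradicts the minimality of $B$. This proves the claim, and the three claims together give $\Sigma_j \subsetneq \Sigma_{j+1}$.
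\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
Exactly $k$ elements of $\mathcal{A}$ have height in $[0,1)$, and there are $n$ labels. So $k \leq n(d+1)$ by Proposition~\ref{prop:Label}.

\medskip \noindent
Next, fix an essential hyperplane $K$ and choose an element of $\st(K)$ on each strand. The heights of these $k$ hyperplanes lie in some interval $[c,c+2]$. At most one of them equals $K$, and the labels of the others are adjacent to the label of $K$. A given label occurs at most $d+1$ times in $[c,c+1)$, at most $d+1$ times in $[c+1,c+2)$, and at most once at height $c+2$ by Corollary~\ref{cor:Level}. Hence
$$k \leq 1+d(2d+3)=(d+1)(2d+1).$$
Finally, $k\tau$ is an integer, and elements with bounded orbits have translation length $0$. So $((d+1)(2d+1))!$ is a common denominator.
\end{proof}

\subsection{Large denominators}

\noindent
Theorem~\ref{thm:Sharp} is a special case of an exact computation. Fix coprime integers $2 \leq a<b$ with $b \geq 4$, and set $n:=a+b$. Let $\Gamma$ be the graph with vertex set $\Z/n\Z$ in which two distinct vertices are adjacent unless they differ by $\pm a$. It is the complement of an $n$-cycle, and it is connected. The two vertices outside $\mathrm{star}(v)$ are $v+a$ and $v+b$. Choose a non-trivial element $s_u \in G_u$ for each vertex $u$, and write $s_x:=s_{x \bmod n}$ for $x \in \Z$.

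\begin{thm}\label{thm:Exact}
In both the crossing graph and the contact graph of $\QM(\Gamma, \mathcal{G})$, the element $g:=s_0s_1 \cdots s_{n-1}$ has translation length
$$\frac{a+b}{a(b-2)}.$$
\end{thm}

\noindent
The proof uses the numerical semigroup $S:= \{ia+jb \mid i,j \geq 0\}$. By Sylvester's classical formula, the largest integer outside $S$ is the Frobenius number $F:=ab-a-b$. Frobenius numbers also appear in Strenner's work \cite{Strenner} on translation lengths in arc complexes, and the rearrangement of letters used for the upper bound below is similar to one in \cite{LLupper}.

\begin{proof}
Set $M:=a(b-2)=F+b-a$. We have $M>F>0$, and $M \geq b$ because $M-b=(a-1)(b-2)-2$. Define a bi-infinite path by $\gamma(0):=1$ and $\gamma(x+1):= \gamma(x)s_x$. Then $g \gamma(x)= \gamma(x+n)$. This path is a geodesic, since $s_{x+a}$ occurs between $s_x$ and $s_{x+n}$. As $d_{\Gamma X} \leq d_{\Delta X}$, it suffices to show that the translation length is at most $n/M$ in $\Delta X$ and at least $n/M$ in $\Gamma X$.

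\medskip \noindent
\emph{Upper bound.} Let $H_x$ be the hyperplane containing the clique $\gamma(x)G_{x+a}$. Then $gH_x=H_{x+n}$.

\begin{claim}\label{claim:Step}
For every $x \in \Z$, the hyperplanes $H_x$ and $H_{x+M}$ are transverse.
\end{claim}

\noindent
Let $w_1$ be the product of the $s_{x+t}$ with $0 \leq t<M$ and $t \notin S$, and let $w_2$ be the product of those with $0 \leq t<M$ and $t \in S$, both taken in increasing order of $t$. Suppose that $t<t'$, $t \in S$ and $t' \notin S$. Then $t'-t \notin S$, so $t'-t$ is not congruent to $0$, $a$ or $b$ modulo $n$, and $s_{x+t}$ commutes with $s_{x+t'}$. Therefore $\gamma(x+M)= \gamma(x)w_1w_2$.

\medskip \noindent
The vertices outside $\mathrm{star}(x+a)$ are $x$ and $x+2a$. Since $2a<n$, every $t \geq 0$ congruent to $0$ or $2a$ belongs to $S$. Hence $w_1 \in \langle \mathrm{star}(x+a) \rangle$.

\medskip \noindent
The vertices outside $\mathrm{star}(x+M+a)$ are $x+M$ and $x+ab$. Suppose that some $t \in S$ with $t<M$ is congruent to $M$ or to $ab$. As $n \in S$, one of the integers $M-n=F-2a$ and $ab-n=F$ belongs to $S$. Either way $F \in S$, which is false. Hence $w_2 \in \langle \mathrm{star}(x+M+a) \rangle$.

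\medskip \noindent
Thus the vertex $\gamma(x)w_1= \gamma(x+M)w_2^{-1}$ lies in the carriers of both $H_x$ and $H_{x+M}$. Their labels differ by $a(b-2)$. This is not congruent to $0$ or $\pm a$, because $a$ is invertible modulo $n$ and $2 \leq b-2 \leq n-2$. So the labels are adjacent, and the claim follows.

\medskip \noindent
By Claim~\ref{claim:Step}, $H_0,H_M, \ldots, H_{nM}=g^MH_0$ is a path of length $n$ in $\Delta X$. So the translation length of $g$ in $\Delta X$ is at most $n/M$.

\medskip \noindent
\emph{Lower bound.} Let $J_x$ be the hyperplane containing the edge from $\gamma(x)$ to $\gamma(x+1)$, and let $R_x$ be its sector containing $\gamma(x+1)$. Thus $\gamma(y) \in R_x$ if and only if $y>x$. In view of their labels, $J_{x+a}$ and $J_{x+b}$ are not transverse to $J_x$. So they lie in $R_x$, and Lemma~\ref{lem:Basic}(b) shows that $R_{x+a}$ and $R_{x+b}$ are contained in $R_x$. Consequently, for every hyperplane $H$, the set
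$$E(H):= \{ x \in \Z \mid N(H) \cap R_x= \emptyset \}$$
satisfies $E(H)+S \subset E(H)$.

\medskip \noindent
Let $v$ be the label of $H$. If $x$ is congruent to $v+a$ or $v+b$, then $H \notin \st(J_x)$, so either $x \in E(H)$ or $H$ lies in $R_x$. Only finitely many hyperplanes separate $\gamma(0)$ from a given vertex of $N(H)$. Hence the first case occurs when $x$ is large and the second when $-x$ is large. We can therefore define
$$\alpha:= \min \{ x \in E(H) \mid x \equiv v+a \} \quad \text{and} \quad \alpha':= \min \{ x \in E(H) \mid x \equiv v+b\},$$
and $H$ lies in both $R_{\alpha-n}$ and $R_{\alpha'-n}$. Since $E(H)+S \subset E(H)$, we have $\alpha \leq \alpha'+2a$ and $\alpha' \leq \alpha+2b$. Also, $\alpha- \alpha' \equiv a-b$ modulo $n$. This leaves three possible values of $\alpha-\alpha'$, and we set
$$\varphi(H):= \begin{cases} \alpha' & \text{if } \alpha- \alpha'=2a, \\ \alpha & \text{if } \alpha- \alpha'=-2b, \\ \alpha-a= \alpha'-b & \text{if } \alpha- \alpha'=a-b. \end{cases}$$
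In each case, $\varphi(H)+a$ and $\varphi(H)+b$ belong to $E(H)$. Hence
\begin{equation}\label{eq:E}
\varphi(H)+ (S \setminus \{0\}) \subset E(H).
\end{equation}
Moreover, $\varphi(gH)= \varphi(H)+n$.

\begin{claim}\label{claim:Lipschitz}
If $H$ and $K$ are in contact, then $\varphi(H)- \varphi(K) \leq M$.
\end{claim}

\noindent
Suppose that $z:= \varphi(H)- \varphi(K)>M$, and let $\alpha, \alpha'$ be the integers associated to $H$. Since $N(K)$ meets $N(H)$, neither $\alpha-n$ nor $\alpha'-n$ belongs to $E(K)$. We contradict \eqref{eq:E}, applied to $K$, in each of the three cases.
\begin{itemize}
	\item If $\alpha- \alpha'=2a$, then $\alpha-n= \varphi(K)+(z+a-b)$, and $z+a-b>F$.
	\item If $\alpha- \alpha'=-2b$, then $\alpha'-n= \varphi(K)+(z+b-a)$, and $z+b-a>F$.
	\item If $\alpha- \alpha'=a-b$, then $\alpha-n= \varphi(K)+(z-b)$ and $\alpha'-n= \varphi(K)+(z-a)$. As $z>F$ and $z>b$, one of $z-a$ and $z-b$ belongs to $S \setminus \{0\}$.
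\end{itemize}
This proves the claim.

\medskip \noindent
It follows from Claim~\ref{claim:Lipschitz} that $\dG(H,g^mH) \geq mn/M$ for all $m \geq 1$. So the translation length of $g$ in $\Gamma X$ is at least $n/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
Apply Theorem~\ref{thm:Exact} with $a=(n-1)/2$ and $b=(n+1)/2$, so that $a(b-2)=(n-1)(n-3)/4$. A common divisor of $n$ and $(n-1)(n-3)$ divides $3$. Since $n$ is coprime to $3$, the fraction is in lowest terms.
\end{proof}

\end{document}
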